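\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pr}{\mathbf P}
\newcommand{\e}{\mathbf E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\olF}{\overline F}
\newcommand{\olnu}{\overline\nu}

\begin{document}

\title[Heavy traffic and heavy tails: a short proof]{A short proof of the uniform heavy traffic and heavy tail asymptotics for the maximum of a random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M^{(a)}$ be the maximum of a random walk with drift $-a$ and finite variance. For a wide class of subexponential increments, Denisov and Kugler found asymptotics for $\pr(M^{(a)}>x)$ that hold uniformly in $x\ge0$ as $a\to0$. We give a short, self-contained proof of their theorem and remove its assumption of $2+\varepsilon$ moments. Lindley's equation yields an exact formula for the tail of $M^{(a)}+Z$, where $Z$ is an explicit independent random variable that stays tight as $a\to0$. Removing $Z$ leaves a renewal equation with a kernel of small mass, and the first two terms of its solution are the required asymptotics.
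\end{abstract}

\maketitle

\section{Introduction and statement of the results}

\subsection{Introduction}
Let $X,X_1,X_2,\ldots$ be independent random variables with a common distribution function $F$, mean zero and variance $\sigma^2\in(0,\infty)$. For $a>0$ put $X^{(a)}=X-a$ and
$$
S_n^{(a)}=X_1+\cdots+X_n-na,\qquad M^{(a)}=\max_{n\ge0}S_n^{(a)}.
$$
The maximum is finite by the strong law of large numbers. It describes the stationary waiting time in the GI/GI/1 queue, and its tail is a ruin probability. We write $\olF=1-F$ and $\olF^I(x)=\int_x^\infty\olF(y)\,dy$.

There are two classical approximations to this tail. When the drift is fixed and the integrated tail is subexponential,
\begin{equation}\label{eq.tail}
\pr(M^{(a)}>x)\sim a^{-1}\olF^I(x),\qquad x\to\infty,
\end{equation}
see Pakes \cite{P75} and Veraverbeke \cite{V77}. When the drift vanishes, the heavy traffic theorem of Kingman \cite{K61} and Prohorov \cite{P63} gives, for fixed $x\ge0$,
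\begin{equation}\label{eq.traffic}
\pr(aM^{(a)}>x)\to e^{-2x/\sigma^2},\qquad a\to0.
\end{equation}

The passage from \eqref{eq.traffic} to \eqref{eq.tail} was first described for the M/G/1 queue, where the ladder heights have an explicit law. Olvera-Cravioto, Blanchet and Glynn \cite{OBG} treated regularly varying service times, and lighter subexponential tails were covered in \cite{OG} and \cite{BL}. In particular, Blanchet and Lam \cite{BL} obtained a uniform approximation made of an exponential term, an integrated tail and a convolution. Their proof rests on uniform renewal theory and on Rozovskii's large deviation theorem \cite{R93}.

For general random walks, regularly varying increments were studied in \cite{KW} and \cite{K14}. The three-term approximation for a general subexponential class is the main theorem of Denisov and Kugler \cite{DK}, who proved it by constructing sub- and supermartingales. We know of no other proof. The purpose of this paper is to derive their theorem directly from Lindley's equation. No result from the literature is used in the proofs.

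\subsection{Statement of main results}
As in \cite{DK}, we assume that
\begin{equation}\label{sc1}
\olF(x)\sim x^{-2}e^{-g(x)},\qquad x\to\infty,
\end{equation}
where $g$ is continuous and, for some $\gamma\in(0,1)$ and all large $x$,
\begin{equation}\label{sc2}
g(x)\ \text{is increasing},\qquad g(x)/x^{\gamma}\ \text{decreases to }0.
\end{equation}
Pareto tails of index greater than $2$, lognormal tails and heavy Weibull tails are of this form. The transition point $x(a)\to\infty$ is defined for small $a$ by
\begin{equation}\label{eq.boundary}
\frac{g(x(a))}{x(a)}=\frac{2a}{\sigma^2}.
\end{equation}
The exponent $\theta_a$ is any function satisfying
\begin{equation}\label{def.theta.a}
\e\bigl[e^{\theta_aX^{(a)}};X^{(a)}\le1/a\bigr]=1+o(a/x(a)),\qquad \theta_a\sim 2a/\sigma^2,\qquad a\to0.
\end{equation}
The second relation, which is also used in \cite{DK}, selects the relevant root: the first alone holds for $\theta_a=0$ too.

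\begin{theorem}\label{thm.main}
Let $\e X=0$ and $\operatorname{var}(X)=\sigma^2<\infty$, and assume \eqref{sc1} and \eqref{sc2}. Let $x(a)$ and $\theta_a$ satisfy \eqref{eq.boundary} and \eqref{def.theta.a}. Fix $\delta\in(0,1)$ and a function $A_a\to\infty$. Then, as $a\to0$, uniformly in $x\ge0$,
\begin{align}
\pr(M^{(a)}>x)\sim{}& e^{-\theta_ax}\,\ind\{x<(1+\delta)x(a)\}
+\frac1a\olF^I(x)\,\ind\{x>(1-\delta)x(a)\}\nonumber\\
&+\frac2{\sigma^2}\int_{(1-\delta)x(a)}^x\Bigl(\frac1{\theta_a}+x-y\Bigr)e^{-\theta_a(x-y)}\olF(y)\,dy\label{eq.main}\\
&\qquad\qquad\times\ind\{(1-\delta)x(a)\le x\le A_ax(a)\}.\nonumber
\end{align}
\end{theorem}

\begin{remark}
This is Theorem~1 of \cite{DK} without the assumptions that $\e(X^+)^{2+\varepsilon}<\infty$ and that $g$ is differentiable. We have also corrected a misprint. The factor $e^{-\theta_a(x-y)}$ is missing from the statement in \cite{DK}, although it is present in the proof and in the applications given there. Remark~\ref{rem.misprint} shows that the formula is false without it.
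\end{remark}

\subsection{An approximate renewal equation}
Theorem~\ref{thm.main} will follow from a statement that needs only a finite variance. From now on we suppress the dependence on $a$ and write
$$
M=M^{(a)},\qquad \psi(x)=\pr(M>x),\qquad h=1/a,\qquad \eta=\min(X,h)-a.
$$
Let $\theta$ be the positive root of $\e e^{\theta\eta}=1$; it exists for small $a$ by Lemma~\ref{lem.root}. Let $\zeta$ be an exponential random variable with rate $\theta$, and put
$$
u(x)=\pr(\zeta>x)=\min(1,e^{-\theta x}),\qquad x\in\mathbb R.
$$
The jumps removed by the truncation enter through the measure
$$
\nu(dy)=n(y)\,dy,\qquad n(y)=a^{-1}\olF(y)\,\ind\{y\ge h\}.
$$
Its total mass is small:
\begin{equation}\label{eq.mass}
\nu(\mathbb R)=a^{-1}\olF^I(h)\le\e[X^2;X>h]\to0,\qquad a\to0.
\end{equation}
For bounded measurable $f$ define
$$
Tf(x)=\int\e f(x-y-\zeta)\,\nu(dy).
$$

\begin{theorem}\label{thm.renewal}
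Let $\e X=0$ and $\operatorname{var}(X)=\sigma^2\in(0,\infty)$. Then, as $a\to0$, uniformly in $x\in\mathbb R$,
$$
\psi(x)\sim u(x)+T\psi(x).
$$
\end{theorem}

Since $T\psi\le\nu(\mathbb R)\to0$, this already contains \eqref{eq.traffic}. Under \eqref{sc1} and \eqref{sc2} we will iterate it to get $\psi\sim u+Tu$, which is \eqref{eq.main} up to negligible terms.

\subsection{Further discussion}
In \cite{DK} the whole three-term approximation is perturbed in two directions, and the one-step drift of each perturbation is split into seven terms that have to be balanced. We compute the drift of the single function $u$, for the truncated increment $\eta$. This drift does not have to be absorbed by a perturbation, because after normalisation it is a probability density. It therefore only adds an independent summand to $M$. The integrated tail and the convolution term are then produced by the iteration and need not be guessed.

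Several ingredients are known. Taking expectations in the stationary Lindley equation, and the resulting formula for the mean idle time, go back to Kingman \cite{K62}. The inequality $\e u(x-\eta)\le u(x)$ underlies his exponential bound \cite{K70}. The use of test functions in the stationary equation is common to the transform method \cite{HM}, the basic adjoint relationship \cite{BDM}, where truncation also serves to make exponential test functions available, and Stein's method for the single-server queue \cite{GW,BS}. Our smoothing variable is similar in spirit to the equilibrium coupling of Pek\"oz and R\"ollin \cite{PR}. The papers \cite{HM,BDM,GW,BS} give weak limits or bounds on absolute errors, whereas here the relative error is needed on the whole axis. We have not seen the identity of Lemma~\ref{lem.identity} or Theorem~\ref{thm.renewal} elsewhere.

The truncation level $1/a$, the point $x(a)$ and the elementary inequalities \eqref{eq.g} and \eqref{eq.g2} are taken from \cite{DK}. Dominating the higher convolution powers by a geometric series is a standard device for subexponential distributions, see \cite{FKZ}.

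\subsection{Organisation of the paper}
Section~\ref{sec.renewal} contains the proof of Theorem~\ref{thm.renewal}, and Section~\ref{sec.main} deduces Theorem~\ref{thm.main} from it. Throughout, $a\in(0,1)$ is sufficiently small and limits are taken as $a\to0$ unless stated otherwise. The letter $C$ denotes positive constants that do not depend on $a$ or on the arguments of the functions involved.

\section{Proof of Theorem~\ref{thm.renewal}}\label{sec.renewal}

Put $b=-\e\eta=a+\olF^I(h)$. Then $b\ge a$, and $b\sim a$ by \eqref{eq.mass}. Note also that $\eta\le h$ and $|\eta|\le|X|+1$.

\subsection{The Cram\'er root}
Let $\varphi(s)=\e e^{s\eta}$ for $s\ge0$.

\begin{lemma}\label{lem.root}
The equation $\varphi(s)=1$ has exactly one positive root $\theta$, and $\theta\sim2a/\sigma^2$. If $\lambda\sim2a/\sigma^2$, then $\varphi(\lambda)-1=(1+o(1))\,a(\lambda-\theta)$.
\end{lemma}

\begin{proof}
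For $0\le s\le4a/\sigma^2$ we have $s\eta\le4/\sigma^2$. By dominated convergence, $\varphi''(s)=\e[\eta^2e^{s\eta}]\to\sigma^2$ uniformly in this range. Since $\varphi'(0)=-b$, it follows that, in the same range,
$$
\varphi'(s)=-a+\sigma^2s+o(a),\qquad \varphi(s)=1-as+\sigma^2s^2/2+o(a^2).
$$
The second expansion gives a root $\theta\sim2a/\sigma^2$, which is the only positive one by strict convexity. The first shows that $\varphi'\sim a$ between $\theta$ and $\lambda$.
\end{proof}

In particular, $\theta/b$ and $\theta h$ are bounded.

\subsection{An exact identity}
Define
$$
k(x)=\frac{u(x)-\e u(x-\eta)}{b},\qquad x\in\mathbb R.
$$

\begin{lemma}\label{lem.density}
The function $k$ is the density of a random variable $Z\le h$. The laws of $Z$ are tight as $a\to0$.
\end{lemma}

\begin{proof}
We have $u(x-\eta)=\min(1,e^{\theta(\eta-x)})$ and $\e e^{\theta(\eta-x)}=e^{-\theta x}$. Hence
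$$
b\,k(x)=\begin{cases}
\e\bigl(e^{\theta(\eta-x)}-1\bigr)^+,&x\ge0,\\
\e\bigl(1-e^{\theta(\eta-x)}\bigr)^+,&x<0.
\end{cases}
$$
Thus $k\ge0$, and $k$ vanishes on $[h,\infty)$. For every real $y$ the function $u(x)-u(x-y)$ has constant sign and integral $-y$, so $\int k=-\e\eta/b=1$. Finally, the last display gives
$$
k(x)\le b^{-1}\theta e^{\theta h}\,\e(|\eta|-|x|)^+\le C\,\e(|X|+1-|x|)^+.
$$
The right-hand side does not depend on $a$, and it is integrable in $x$ because $\e X^2<\infty$. This proves tightness.
\end{proof}

From now on $M$, $X$ and $Z$ are independent. Conditioning on $M$ in $\pr(M+\zeta>x-y)$, with $\zeta$ independent of $M$, we can write
\begin{equation}\label{eq.Tpsi}
T\psi(x)=\frac1a\int_h^\infty\olF(y)\,\e u(x-y-M)\,dy.
\end{equation}

\begin{lemma}\label{lem.identity}
There are constants $c_a\le1$ with $c_a\to1$ such that
\begin{equation}\label{eq.identity}
\pr(M+Z>x)=c_ae^{-\theta x}+\frac ab\,T\psi(x+a)\qquad\text{for all }x\ge0.
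\end{equation}
\end{lemma}

\begin{proof}
Put $W=M+X-a$ and $W^\pm=\max(\pm W,0)$. Splitting off the first step of the walk shows that $W^+$ has the same law as $M$; this is Lindley's equation. The density of $M+Z$ at $s$ is $\e k(s-M)$, and therefore equals $b^{-1}$ times
$$
\e\bigl[u(s-W^+)-u(s-W)\bigr]+\e\bigl[u(s-W)-u(s-M-\eta)\bigr].
$$
Both brackets are non-negative, and we integrate them over $s>x$. For $s\ge0$ the first bracket is $e^{-\theta s}(1-e^{-\theta W^-})$. The second vanishes if $X\le h$, while for $X>h$ its integral is
$$
\int_x^\infty\bigl[u(s+a-M-X)-u(s+a-M-h)\bigr]ds=\int_h^Xu(x+a-y-M)\,dy.
$$
Taking expectations and using \eqref{eq.Tpsi}, we obtain \eqref{eq.identity} with
$$
c_a=\frac{\e[1-e^{-\theta W^-}]}{\theta b}.
$$

It remains to estimate $c_a$. The variable $\min(W^+,m)-\min(M,m)$ has mean zero and is bounded in absolute value by $|X-a|$. As $m\to\infty$ it tends to $W^+-M=X-a+W^-$, so $\e W^-=a$. Since $W^-\le|X|+1$, for every $L>0$,
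$$
\e(W^-)^2\le La+\e\bigl[(|X|+1)^2;|X|+1>L\bigr],
$$
and hence $\e(W^-)^2\to0$. The inequalities $z-z^2/2\le1-e^{-z}\le z$ for $z\ge0$ now give
$$
\frac ab-\frac{\theta}{2b}\,\e(W^-)^2\le c_a\le\frac ab,
$$
as required.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.renewal}}
Put $f=u+T\psi$. The function $u$ satisfies
\begin{equation}\label{eq.shift}
e^{-\theta t}u(x)\le u(x+t)\le u(x),\qquad x\in\mathbb R,\ t\ge0.
\end{equation}
By \eqref{eq.Tpsi}, $T\psi$ and $f$ are mixtures of translates of $u$, so they satisfy \eqref{eq.shift} as well. Lemma~\ref{lem.identity} then shows that
\begin{equation}\label{eq.smoothed}
\pr(M+Z>x)\sim f(x)\qquad\text{uniformly in }x\ge0.
\end{equation}
It also shows that $\pr(M+Z>x)\le f(x)$ for $x\ge0$. This bound extends to $x<0$, where $f\ge1$.

Take $t=a^{-1/2}$. Then $\theta t\to0$, and $\pi_a:=\pr(|Z|>t)\to0$ by tightness. For all real $x$,
\begin{equation}\label{eq.upper}
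(1-\pi_a)\psi(x)\le\pr(M+Z>x-t)\le f(x-t)\le e^{\theta t}f(x),
\end{equation}
which is the upper bound. For the lower bound we use $Z\le h$:
$$
\pr(M+Z>x+t)\le\psi(x)+\pi_a\psi(x-h).
$$
Uniformly in $x\ge0$, the left-hand side is $(1+o(1))f(x)$ by \eqref{eq.smoothed} and \eqref{eq.shift}. By \eqref{eq.upper} and \eqref{eq.shift}, the last term is at most $C\pi_ae^{\theta h}f(x)=o(f(x))$. Hence $\psi(x)\ge(1-o(1))f(x)$ for $x\ge0$. For $x<0$ we have $\psi(x)=1$ and $f(x)\le1+\nu(\mathbb R)\to1$. \qed

\section{Proof of Theorem~\ref{thm.main}}\label{sec.main}

We write
$$
\ell=x(a),\qquad \ell_\pm=(1\pm\delta)\ell,\qquad N=g(\ell)=2a\ell/\sigma^2,\qquad \olnu(x)=\nu((x,\infty)).
$$
A finite variance forces $x^2\olF(x)\to0$ and so $g(x)\to\infty$ as $x\to\infty$. Hence $\theta\ell\sim N\to\infty$ and $h=o(\ell)$. On $[h,\infty)$ the function $g$ is positive and increasing, $g(y)/y^\gamma$ and $g(y)/y$ are decreasing, and
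$$
C^{-1}a^{-1}y^{-2}e^{-g(y)}\le n(y)\le Ca^{-1}y^{-2}e^{-g(y)}.
$$
Comparing $g(y)/y^\gamma$ with its value at $\ell$, we get
\begin{equation}\label{eq.g}
\frac{g(y)}y\ge\frac{2a}{\sigma^2}\Bigl(\frac\ell y\Bigr)^{1-\gamma}\ \text{ for }h\le y\le\ell,\qquad
\frac{g(y)}y\le\frac{2a}{\sigma^2}\Bigl(\frac\ell y\Bigr)^{1-\gamma}\ \text{ for }y\ge\ell.
\end{equation}
In particular $g(h)\ge N^{1-\gamma}/C$. Consequently, for each fixed $p<1$,
\begin{equation}\label{eq.small}
\int e^{pg(y)}\nu(dy)\le Ce^{-(1-p)g(h)}\,a^{-1}\int_h^\infty\frac{dy}{y^2}=Ce^{-(1-p)g(h)}=o(1/N).
\end{equation}

\begin{lemma}\label{lem.small}
The following estimates hold.
\begin{itemize}
\item[(i)] $\theta_a-\theta=o(1/\ell)$.
\item[(ii)] $(n*n)(y)\le o(1/N)\,n(y)$ uniformly in $y$.
\item[(iii)] $\int e^{\theta\min(y,\ell_-)}\nu(dy)=o(1/N)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The variables $e^{\theta_a\eta}$ and $e^{\theta_aX^{(a)}}\ind\{X^{(a)}\le h\}$ agree on $\{X\le h\}$, and both are at most $e^{\theta_ah}\le C$. Also $\olF(h)\le Ca^2e^{-g(h)}=o(a^2/N)=o(a/\ell)$. Thus \eqref{def.theta.a} gives $\varphi(\theta_a)=1+o(a/\ell)$, and Lemma~\ref{lem.root} applies. (The same comparison shows that $\theta$ itself satisfies \eqref{def.theta.a}.)

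(ii) The convolution vanishes for $y<2h$. For $h\le z\le y/2$,
\begin{equation}\label{eq.g2}
g(y)-g(y-z)\le g(y-z)\Bigl[\Bigl(1+\frac z{y-z}\Bigr)^\gamma-1\Bigr]\le\gamma z\,\frac{g(y-z)}{y-z}\le\gamma g(z).
\end{equation}
Hence $n(y-z)\le Ce^{\gamma g(z)}n(y)$. Insert this into $(n*n)(y)=2\int_h^{y/2}n(y-z)\,\nu(dz)$ and use \eqref{eq.small}.

(iii) Fix $p$ with $(1-\delta)^{1-\gamma}<p<1$. By \eqref{eq.g}, $\theta y\le pg(y)$ for $h\le y\le\ell_-$. Since $g$ increases, $\theta\min(y,\ell_-)\le pg(y)$ for all $y\ge h$, and \eqref{eq.small} applies again.
\end{proof}

The next lemma covers the region to the right of the transition point. Put
$$
J_\lambda(x)=\int_{y\le x}\bigl(1+\lambda(x-y)\bigr)^2e^{-\lambda(x-y)}\,\nu(dy).
$$

\begin{lemma}\label{lem.right}
Let $\lambda\sim2a/\sigma^2$. Then, uniformly in $x\ge\ell_+$,
$$
e^{-\lambda x}=o(\olnu(x)),\qquad J_\lambda(x)\le C\bigl((\ell/x)^{1-\gamma}+o(1)\bigr)\olnu(x).
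$$
\end{lemma}

\begin{proof}
For $y\ge h$ put
$$
r(y)=\frac{g(y)}y+\frac{2+2\log(ay)}y.
$$
Both summands decrease, and $n(y)$ lies between two constant multiples of $ae^{-yr(y)}$. Fix $x\ge\ell_+$ and write $r=r(x)$. The second summand is $o(a)$ at $y=\ell$, since $a\ell\to\infty$. Together with \eqref{eq.g} this gives
$$
r/\lambda\le(\ell/x)^{1-\gamma}+o(1)\le1-\varepsilon
$$
for some $\varepsilon>0$ depending only on $\delta$ and $\gamma$. By monotonicity, $n(y)\le Cae^{-ry}$ for $y\le x$ and $n(y)\ge C^{-1}ae^{-ry}$ for $y\ge x$. Therefore
$$
\olnu(x)\ge\frac{ae^{-rx}}{Cr}\ge\frac{e^{-(1-\varepsilon)\lambda x}}C,
$$
which proves the first claim because $\lambda\ell\to\infty$. The second follows from
$$
J_\lambda(x)\le Cae^{-rx}\int_0^\infty(1+\lambda z)^2e^{-\varepsilon\lambda z}dz\le\frac{Cae^{-rx}}\lambda\le C\,\frac r\lambda\,\olnu(x).\qedhere
$$
\end{proof}

We can now solve the renewal equation.

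\begin{lemma}\label{lem.iterate}
Uniformly in $x\ge0$,
\begin{equation}\label{eq.three}
\psi(x)\sim e^{-\theta x}+\olnu(x)+\int_{y\le x}\bigl(1+\theta(x-y)\bigr)e^{-\theta(x-y)}\,\nu(dy).
\end{equation}
\end{lemma}

\begin{proof}
Let $u_j$ be the tail of a sum of $j$ independent copies of $\zeta$. Then
$$
u_2(s)=(1+\theta s^+)e^{-\theta s^+},\qquad u_3(s)\le(1+\theta s^+)u_2(s).
$$
Since $Tu(x)=\int u_2(x-y)\,\nu(dy)$, the right-hand side of \eqref{eq.three} is $u(x)+Tu(x)$. By Lemma~\ref{lem.small}(ii),
$$
T^2u(x)=\int u_3(x-y)\,(n*n)(y)\,dy\le o(1/N)\int u_3(x-y)\,\nu(dy).
$$
For $x\le\ell_+$ the last integral is at most $(1+\theta\ell_+)Tu(x)\le CN\,Tu(x)$. For $x\ge\ell_+$ it is at most $\olnu(x)+J_\theta(x)\le C\olnu(x)\le C\,Tu(x)$, by Lemma~\ref{lem.right}. Hence $T^2u\le\rho\,Tu$ on $\mathbb R$ with $\rho=\rho_a\to0$. As $T$ is linear and positive, $T^ju\le\rho^{j-1}Tu$ for all $j\ge1$.

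By Theorem~\ref{thm.renewal} there is $q=q_a\to1$ such that
$$
q^{-1}(u+T\psi)\le\psi\le q(u+T\psi)\qquad\text{on }\mathbb R.
$$
Iterate both inequalities. The remainder $q^jT^j\psi\le(q\,\nu(\mathbb R))^j$ vanishes as $j\to\infty$ by \eqref{eq.mass}, so
$$
q^{-1}u+q^{-2}Tu\le\psi\le\sum_{j\ge0}q^{j+1}T^ju\le qu+\frac{q^2}{1-q\rho}\,Tu.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Since $\ell_->h$ and $2/\sigma^2\sim\theta_a/a$, the right-hand side of \eqref{eq.main} is uniformly equivalent to
\begin{multline*}
\Psi(x)=e^{-\theta_ax}\,\ind\{x<\ell_+\}+\olnu(x)\,\ind\{x>\ell_-\}\\
+\ind\{\ell_-\le x\le A_a\ell\}\int_{\ell_-}^x\bigl(1+\theta_a(x-y)\bigr)e^{-\theta_a(x-y)}\,\nu(dy).
\end{multline*}
It suffices to show that $\Psi(x)$ is equivalent to the right-hand side of \eqref{eq.three} along every sequence $a\to0$, $x=x_a\ge0$. Passing to subsequences, we may assume that $x/\ell$ tends to infinity or is bounded.

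If $x/\ell\to\infty$, both expressions are equivalent to $\olnu(x)$, by Lemma~\ref{lem.right} with $\lambda=\theta$ and with $\lambda=\theta_a$. This holds whether or not $x\le A_a\ell$.

If $x/\ell$ is bounded, then eventually $x\le A_a\ell$. Moreover $(\theta_a-\theta)x\to0$ by Lemma~\ref{lem.small}(i), so we may replace $\theta_a$ by $\theta$ in $\Psi$. The right-hand side of \eqref{eq.three} then exceeds $\Psi(x)$ by exactly
$$
e^{-\theta x}\ind\{x\ge\ell_+\}+\olnu(x)\ind\{x\le\ell_-\}+\int_{y\le\min(x,\ell_-)}\bigl(1+\theta(x-y)\bigr)e^{-\theta(x-y)}\,\nu(dy).
$$
The first term is $o(\olnu(x))$ by Lemma~\ref{lem.right}. Since $\theta x=O(N)$, Lemma~\ref{lem.small}(iii) bounds the sum of the other two by
$$
(1+\theta x)e^{-\theta x}\int e^{\theta\min(y,\ell_-)}\nu(dy)=o(e^{-\theta x}).
$$
The excess is thus negligible compared with the right-hand side of \eqref{eq.three}, and the proof is complete.
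\end{proof}

\begin{remark}\label{rem.misprint}
Take $x=2\ell$. Lemmas~\ref{lem.right} and~\ref{lem.iterate}, together with \eqref{sc1} and the monotonicity of $g$, give $\psi(2\ell)\le C\olnu(2\ell)\le C\ell\,\olF(2\ell)/a$. Without the factor $e^{-\theta_a(x-y)}$, the third term of \eqref{eq.main} would be at least $\ell^2\olF(2\ell)/\sigma^2$. Since $a\ell\to\infty$, this is of larger order than $\psi(2\ell)$, so the factor cannot be omitted.
\end{remark}

\end{document}
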